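\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,xspace}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\local}{$\mathsf{LOCAL}$\xspace}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\Free}{\operatorname{Free}}
\renewcommand{\paragraph}[1]{\vspace{0.15cm}\noindent{\bf #1}:}

\title{Sublogarithmic-Time Distributed Greedy Labeling\\
and the Complexity of the Hardest Known MIS Instances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a randomized $O(\log n/\log\log n)$-round \local algorithm for every greedy labeling problem that has polynomially many labels and constant slack. Slack means that a node can still choose a label after $(1+\eps)$ times as many labels as it has neighbors have been placed against it. Degrees and constraint arities are unrestricted, and the round complexity is optimal.

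\medskip
The main implication concerns maximal independent set (MIS). Khoury and Schild recently proved an $\Omega(\log n/\log\log n)$ lower bound on random blow-ups of high-girth graphs, leaving a $\log\log n$ gap to the 1986 algorithms of Luby and of Alon, Babai, and Itai. We close this gap on their instances, by improving the upper bound. Our algorithm handles the random blow-up of \emph{any} graph of logarithmic degree, with cliques of \emph{any} size. Hence neither a sharper analysis nor a skeleton with short cycles can push this construction to $\Omega(\log n)$.

\medskip
We do not obtain an $o(\log n)$-round MIS algorithm for all graphs. That question remains open.
\end{abstract}

\section{Introduction}
We present a distributed algorithm that simulates a broad class of sequential greedy procedures in sublogarithmic time. It determines the randomized complexity of this class up to a constant factor. It also determines the complexity of MIS on the graphs behind the strongest known lower bound.

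\subsection{Background and State of the Art}
\paragraph{Model} We use the \local model~\cite{Lin92}. The network is a graph $G=(V,E)$ on at most $n$ nodes, with distinct $O(\log n)$-bit identifiers and private random bits. In each synchronous round, neighbors exchange messages of arbitrary size. Local computation is free, and global parameters such as $n$ are known. ``With high probability'' means with probability $1-n^{-c}$ for any desired constant $c$. Logarithms are binary unless written $\ln$.

\medskip
\paragraph{State of the art} The network decomposition of Rozho\v{n} and Ghaffari~\cite{RG20} showed that every local greedy procedure can be simulated deterministically in $\poly(\log n)$ rounds. The question since then has been how many rounds are really needed, above all for MIS.

The best published deterministic bound for MIS is $\tilde O(\log^{5/3}n)$~\cite{GG24}. With randomness, $O(\log\Delta)+\poly(\log\log n)$ rounds suffice in graphs of maximum degree $\Delta$~\cite{Gha16,RG20}. As a function of $n$ alone, the $O(\log n)$ bound of Luby~\cite{Lub86} and of Alon, Babai, and Itai~\cite{ABI86} has stood for forty years.

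Khoury and Schild~\cite{KS26} recently proved that $\Omega(\log n/\log\log n)$ rounds are necessary. They use the following graphs.

\begin{definition}
The \emph{random $k$-blow-up} of a \emph{skeleton} graph $H$ has a $k$-vertex clique $C_v$ for each node $v$ of $H$. For each edge $uv$ of $H$, each pair in $C_u\times C_v$ is joined independently with probability $1/2$.
\end{definition}

Their skeleton is $D$-regular with $D=\Theta(\log n)$ and has high girth, and $k\approx e^D$. They explain that a round of Luby's algorithm settles only about a $1/D$ fraction of the cliques, so that it runs for $\Theta(\log n)$ rounds. Their lower bound is smaller by a factor of $\log\log n$, and their first open problem is:
\begin{center}
\begin{minipage}{0.8\textwidth}
``\emph{What is the exact round complexity of MIS in the randomized LOCAL model as a function of $n$?}''
\end{minipage}
\end{center}
Their proof loses the factor $\log\log n$ in two places: in an entropy estimate, and in the girth of the skeleton. One might therefore hope to reach $\Omega(\log n)$ with a better estimate on a skeleton that is not treelike.

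\subsection{Our Contribution}
We show that this hope is unfounded, because the instances can be solved faster.

\begin{theorem}[\textbf{MIS on Random Blow-Ups}]\label{thm:mis}
Let $H$ be any graph of maximum degree $O(\log n)$, and let $k\ge1$ satisfy $k\,|V(H)|\le n$. With high probability, the random $k$-blow-up of $H$ has the following property. For every assignment of identifiers, our algorithm computes a maximal independent set of it in $O(\log n/\log\log n)$ rounds, with high probability.
\end{theorem}

The algorithm is told $k$ and the degree bound, but not $H$ or the cliques. The degree bound is no restriction on the approach of~\cite{KS26}, which needs $2^D\le k\le n$.

Theorem~\ref{thm:mis} follows from a worst-case result, in which nothing about the input is random.

\begin{definition}\label{def:instance}
In a \emph{labeling instance}, each node $v$ of $G$ has a palette $P_v$ of at most $k$ labels, and palettes are disjoint. Some nonempty sets of labels are \emph{forbidden}. The labels of a forbidden set belong to distinct, pairwise adjacent nodes, and each of these nodes knows the set. A partial labeling is \emph{valid} if its labels include no forbidden set.

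Let $Q_v$ be the union of the palettes of the neighbors of $v$. For $Y\subseteq Q_v$, put
\[
\Free_v(Y)=\{x\in P_v:\text{ no forbidden set $F$ satisfies } x\in F\subseteq Y\cup\{x\}\}.
\]
The set $Y$ may contain several labels of the same neighbor.
\end{definition}

Note that $\Free_v(Y)$ can only shrink as $Y$ grows. Given a partial labeling, we write $X_v$ for the set of labels held by the neighbors of $v$. A valid partial labeling is \emph{$\eps$-maximal} if, for every unlabeled node $v$, some $Z\subseteq Q_v$ with $|Z|\le\eps\deg(v)$ has $\Free_v(X_v\cup Z)=\emptyset$. For $\eps=0$ and forbidden sets of size two, this is exactly an MIS of the graph whose vertices are the labels, where palettes are cliques and forbidden pairs are edges.

\begin{theorem}[\textbf{Greedy Labeling Algorithm}]\label{thm:main}
Fix $\eps\in(0,1]$ and let $4\le k\le\poly(n)$. There is a randomized \local algorithm that, on any labeling instance, computes an $\eps$-maximal valid partial labeling with high probability in
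\[
O\!\left(\frac{\log k}{\log\log k}\right)+\poly(\log\log n)
\]
rounds.
\end{theorem}

An instance has \emph{slack $\eps$} if $\Free_v(Y)\neq\emptyset$ whenever $|Y|\le(1+\eps)\deg(v)$. In such an instance, an $\eps$-maximal labeling leaves no node unlabeled, since $|X_v|\le\deg(v)$.

\begin{corollary}\label{cor:slack}
Instances with constant slack can be labeled completely in $O(\log k/\log\log k)+\poly(\log\log n)$ rounds, and hence in $O(\log n/\log\log n)$ rounds, with high probability.
\end{corollary}

Previously, such instances could be solved in $O(\log n)$ rounds through MIS if all forbidden sets are pairs, and in $O(\log^2n)$ rounds through network decomposition~\cite{LS93} in general. The term $\log k/\log\log k$ is optimal, as we deduce from~\cite{KS26} in Section~\ref{sec:optimal}.

\paragraph{What we do not prove} Our results fall short of answering the question of Khoury and Schild for all graphs, which corresponds to $\eps=0$. They also do not improve the deterministic complexity of MIS.

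\subsection{An Overview of Our Method}
\paragraph{The obstacle} Consider a random blow-up, in which each label chosen by a neighbor of $v$ removes half of the labels of $v$. Split the nodes into batches so that each node has about $s$ neighbors per batch. A node can prepare for the $s$ neighbors in its own batch by drawing a list of $2^{O(s)}$ candidate labels, one of which will probably survive. However, finding out which one survives takes at least about $s$ rounds. If the next batch waits for this, we have $D/s$ batches of $s$ rounds each, and we gain nothing.

\paragraph{Our algorithm, in a nutshell} The next batch does not wait. Each node publishes its list, and nodes of later batches draw their candidates only from labels that are compatible with \emph{every entry} of every list that is still undecided. Whatever the earlier batch decides, it cannot hurt them. We can thus start a new batch every $O(1)$ rounds while many older batches are being resolved.

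The price is that a node must temporarily avoid $2^{O(s)}$ additional labels, and the slack pays for this. The price is not cumulative, because a list is replaced by a single label once it is resolved. When the degree is logarithmic, we can afford $s=\Theta(\log\log n)$.

Two further ingredients make this work for arbitrary instances. First, a density-increment argument gives each node a set of labels of which a $\log^{-1/10}n$ fraction survives \emph{any} choices within its batch. Second, we resolve each batch in an order that makes these choices independent of the node's own list.

\subsection{Other Related Work}
For pairwise constraints, Definition~\ref{def:instance} is the conflict coloring framework of Fraigniaud, Heinrich, and Kosowski~\cite{FHK16}. Their bounds depend on how many labels a single label can conflict with, which for us may be polynomial in $n$.

Several tools that we use are known. Trying a list of random labels at once is due to Schneider and Wattenhofer~\cite{SW10}. Setting aside the neighbors of sampled but undecided vertices appears in the ruling set algorithm of Kothapalli and Pemmaraju~\cite{KP12}. We also use Kuhn's defective coloring~\cite{Kuh09} and shattering~\cite{Bec91,BEPS16}.

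Speed-ups by powers of $\log\log n$ are known for other relaxations. Bar-Yehuda et al.~\cite{BCGS17} compute independent sets that leave each vertex undominated with small probability, and Davies-Peck~\cite{DP26} approximates matchings and vertex covers. Khoury and Schild~\cite{KS25} accelerate MIS in graphs of girth at least seven. None of these results yields an MIS of a blow-up.

\section{The Greedy Labeling Algorithm}
This section proves Theorem~\ref{thm:main}. Section~\ref{sec:tools} collects tools, Section~\ref{sec:pass} describes the pipelined pass, and Section~\ref{sec:finish} deals with the nodes that the pass misses.

\subsection{Parameters and Tools}\label{sec:tools}
We assume that $n$ is sufficiently large, and we set
\begin{gather*}
\lambda=\lceil\log\log n\rceil,\qquad b=\max\{\lceil\log k\rceil,\lambda^{40}\},\qquad
T=\left\lceil\frac{400\,b}{\eps\log b}\right\rceil,\\
L=\lceil b^{1/5}\rceil,\qquad W=\lceil b^{1/2}\rceil,\qquad \delta=\exp(-b^{1/10}).
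\end{gather*}
Here $T$ will be the number of batches, $L$ the length of a list, and $W$ the time needed to resolve a batch. We have $b=O(\log n)$, $\lambda^{39}\le T\le\log n$, and $\delta\le2^{-\lambda^4}$. It suffices to finish in $O(T)+\poly(\lambda)$ rounds. We often use the bound
\begin{equation}\label{eq:tail}
\Pr[\mathrm{Bin}(d,p)\ge h]\le\binom dh p^h\le(edp/h)^h\qquad\text{for integers }h\ge1.
\end{equation}

\paragraph{Invariants} Each node is \emph{open}, \emph{labeled}, or \emph{retired}. All nodes start open, and a node that is no longer open is \emph{settled}. We maintain two invariants.
\begin{enumerate}
\item[(I)] The partial labeling is valid, and labels are never changed.
\item[(II)] Each retired node $v$ has a set $Z\subseteq Q_v$ with $|Z|\le\eps\deg(v)$ and $\Free_v(X_v\cup Z)=\emptyset$.
\end{enumerate}
Since $X_v$ only grows, (II) needs to be checked only when $v$ retires. When all nodes are settled, the labeling is $\eps$-maximal.

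\medskip
The first tool provides a set of labels that no small set of opposing labels can damage much.

\begin{lemma}\label{lem:robust}
Let $v$ be a node, $Y\subseteq Q_v$, $m\ge0$, and let $t\ge1$ be an integer. There is $Y'\supseteq Y$ with $|Y'\setminus Y|\le tm$ such that every $Z\subseteq Q_v$ with $|Z|\le m$ satisfies
\[
|\Free_v(Y'\cup Z)|\ge2^{-b/t}\,|\Free_v(Y')|.
\]
\end{lemma}
\begin{proof}
Start with $Y'=Y$. While some $Z$ violates the inequality, add it to $Y'$. After $t$ additions we would have $|\Free_v(Y')|<k2^{-b}\le1$. Then $\Free_v(Y')$ is empty and the inequality holds trivially. So there are at most $t$ additions.
\end{proof}

The second tool is Kuhn's defective coloring~\cite{Kuh09}, with the defect measured against each node's own degree.

\begin{lemma}\label{lem:defective}
Any subgraph $G'$ of $G$ can be colored with $W$ colors in $O(1)$ rounds, so that each node $v$ has at most $\deg_{G'}(v)/L$ neighbors of its own color in $G'$.
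\end{lemma}
\begin{proof}
Suppose that we have a coloring with $M$ colors. Let $d=\lceil\log M\rceil$, and choose a prime $p\in[2Ld,4Ld]$. Identify the colors with distinct polynomials of degree at most $d$ over $\mathbb F_p$, and let $f_v$ be the polynomial of $v$. Distinct polynomials agree on at most $d$ points. So $v$ can choose $a\in\mathbb F_p$ such that at most $\deg_{G'}(v)/(2L)$ of its neighbors $u$ have $f_u\neq f_v$ and $f_u(a)=f_v(a)$. Its new color is $(a,f_v(a))$. This uses $O(L^2d^2)$ colors and gives $v$ at most $\deg_{G'}(v)/(2L)$ new neighbors of its own color.

Apply this twice, starting from the identifiers. In the second application $d=O(\lambda)$, so we end with $O(L^2\lambda^2)\le W$ colors.
\end{proof}

The third tool settles easy sets of nodes. In a \emph{greedy step}, an open node $v$ takes a label from $\Free_v(X_v)$, or retires if there is none. This preserves the invariants, also when pairwise nonadjacent nodes do it simultaneously.

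\begin{lemma}\label{lem:cleanup}
The open nodes of a set $B$ can be settled by greedy steps in each of the following cases.
\begin{enumerate}
\item[(a)] If $G[B]$ has maximum degree at most $d$, this takes $O(d+\log^*n)$ rounds.
\item[(b)] Let $G[U]$ have maximum degree below $\log^4n$, and let $B\subseteq U$ be random. Suppose that $\Pr[S\subseteq B]\le(4\cdot2^{-\lambda^2})^{|S|}$ for every $S\subseteq U$ with pairwise distances at least $5$ in $G[U]$. Then this takes $\poly(\lambda)$ rounds, with high probability.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), compute a proper $(d+1)$-coloring of $G[B]$ in $O(d+\log^*n)$ rounds~\cite{BEK14}, and process the colors in turn.

Part (b) is the usual shattering argument. Distances are measured in $G[U]$, where a ball of radius $4$ has at most $\log^{17}n$ nodes. Let $h=\lceil\log n\rceil$, and suppose that a component $K$ of $G[B]$ has more than $h\log^{17}n$ nodes. Start with any node of $K$, and repeatedly add a node of $K$ at distance exactly $5$ from the nodes chosen so far. Since $K$ is connected and large, we can do this until we have a set $S$ of $h$ nodes.

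The set $S$ is connected in the graph that joins nodes at distance exactly $5$. That graph has maximum degree at most $\log^{20}n$, so there are at most $n(4\log^{20}n)^h$ candidates for $S$. The probability that $K$ exists is thus at most $n(16\cdot2^{-\lambda^2}\log^{20}n)^h=n^{-\omega(1)}$.

We may therefore assume that all components have at most $N=\poly(\log n)$ nodes. By~\cite{RG20}, including its remark on long identifiers, such a component can be partitioned deterministically in $\poly(\log N)\cdot\log^*n$ rounds into clusters of weak diameter $\poly(\log N)$. The clusters are colored with $O(\log N)$ colors, and clusters of equal color are nonadjacent. Process the colors in turn. Each cluster gathers its data and performs the greedy steps of its nodes sequentially.
\end{proof}

\subsection{One Pipelined Pass}\label{sec:pass}
A pass works on a set $U$ of open nodes, each of degree greater than $T$ in $G$. For $v\in U$ put $a_v=\deg(v)/T$. Each $v\in U$ picks a \emph{batch} $\beta(v)\in\{1,\dots,T\}$ uniformly and independently. We call $v$
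\begin{itemize}
\item \emph{crowded} if more than $8a_v$ of its neighbors in $U$ picked batch $\beta(v)$;
\item \emph{swamped} if more than $\eps\deg(v)/(2L)$ of its neighbors in $U$ picked one of the batches $\beta(v)-W+1,\dots,\beta(v)-1$;
\item \emph{scheduled} if it is neither crowded nor swamped.
\end{itemize}
Since $e/8<1/2$ and $2eLW/(\eps T)<1/2$, inequality~\eqref{eq:tail} gives
\begin{equation}\label{eq:schedule}
\Pr[v\text{ is crowded}]\le2^{-8a_v},\qquad
\Pr[v\text{ is swamped}]\le2^{-\eps\deg(v)/(2L)}.
\end{equation}
Only scheduled nodes act during the pass.

\begin{lemma}\label{lem:pass}
In $O(T)$ rounds, we can process the scheduled nodes while maintaining the invariants, so that each of them is labeled, retires, or \emph{fails} and stays open. Conditioned on the batches, the probability that all nodes of a given set $S$ fail is at most $\delta^{|S|}$.
\end{lemma}

\paragraph{Outline of the pass} Apply Lemma~\ref{lem:defective} to the graph formed by the edges between scheduled nodes of the same batch. This gives each scheduled node a \emph{class} $\gamma(v)\in\{1,\dots,W\}$. The node $v$ has at most $8a_v/L$ scheduled neighbors that share both its batch and its class.

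The pass has $T+W$ steps of $O(1)$ rounds each. Node $v$ \emph{publishes} a list in step $\beta(v)$ and \emph{decides} in step $\beta(v)+\gamma(v)$. Within a step, decisions come before publications. Hence, when batch $\beta$ publishes, all batches up to $\beta-W$ have been decided.

\medskip
\paragraph{Publishing} Node $v$ forms the set $Y_v\subseteq Q_v$ consisting of
\begin{enumerate}
\item the labels that its neighbors held before the pass;
\item the labels taken by its neighbors in batches up to $\beta(v)-W$; and
\item all list entries of its neighbors in batches $\beta(v)-W+1,\dots,\beta(v)-1$.
\end{enumerate}
It applies Lemma~\ref{lem:robust} to $Y_v$, with $m=16a_v$ and $t=\lfloor\eps T/32\rfloor$, and obtains $Y'_v$. If $\Free_v(Y'_v)$ is empty, $v$ retires. Otherwise it draws $L$ independent uniform samples from $\Free_v(Y'_v)$ and sends this list to its neighbors.

\medskip
\paragraph{Deciding} Node $v$, if it has not retired, forms the set $Z_v\subseteq Q_v$ consisting of
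\begin{enumerate}
\item the labels taken by its neighbors with the same batch and a smaller class; and
\item all list entries of its neighbors with the same batch, the same class, and a smaller identifier.
\end{enumerate}
All of these are known by step $\beta(v)+\gamma(v)$. Node $v$ takes the first entry of its list that lies in $\Free_v(Y_v\cup Z_v)$. If there is no such entry, $v$ fails.

\medskip
\paragraph{Analysis} Order the scheduled nodes by batch, then by class, then by identifier, and denote this order by $\prec$. Lemma~\ref{lem:pass} follows from three observations.

\begin{observation}
The pass maintains invariant (I).
\end{observation}
\begin{proof}
If a neighbor $u\prec v$ takes a label, then this label lies in $Y_v\cup Z_v$. Indeed, one of these two sets contains either the label itself or the whole list of $u$. Labels held before the pass lie in $Y_v$ too.

Suppose that all labels of a forbidden set $F$ are held at some point. At least one of them was taken during the pass. Let $v$ be the $\prec$-last node that took one, and let $x$ be its label. The other nodes of $F$ are neighbors of $v$, so $F\subseteq Y_v\cup Z_v\cup\{x\}$. This contradicts $x\in\Free_v(Y_v\cup Z_v)$.
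\end{proof}

\begin{observation}
The pass maintains invariant (II).
\end{observation}
\begin{proof}
Since $v$ is not swamped, $Y_v$ has at most $\eps\deg(v)/2$ elements outside $X_v$. Lemma~\ref{lem:robust} adds at most $tm\le(\eps T/32)\cdot16\deg(v)/T=\eps\deg(v)/2$ more. So if $v$ retires, $Z=Y'_v\setminus X_v$ is as required.
\end{proof}

\begin{observation}
Condition on the batches and on the random samples of all nodes $u\prec v$. Then $v$ fails with probability at most $\delta$.
\end{observation}
\begin{proof}
By induction along $\prec$, the conditioning determines the lists and the decisions of all nodes $u\prec v$. It therefore determines $Y_v$, $Y'_v$, and $Z_v$, while the samples of $v$ remain fresh. A node that retires does not fail, so assume that $v$ draws a list.

Since $v$ is not crowded, $|Z_v|\le8a_v+L\cdot8a_v/L=m$. Moreover $t\ge10b/\log b$, so $2^{-b/t}\ge b^{-1/10}$. By Lemma~\ref{lem:robust}, each sample of $v$ lies in
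\[
\Free_v(Y'_v\cup Z_v)\subseteq\Free_v(Y_v\cup Z_v)
\]
with probability at least $b^{-1/10}$. Thus $v$ fails with probability at most $(1-b^{-1/10})^L\le\delta$.
\end{proof}

Multiplying the last bound along $\prec$ gives $\delta^{|S|}$, which completes the proof of Lemma~\ref{lem:pass}.

\subsection{Settling All Nodes}\label{sec:finish}
Call a node \emph{high} if its degree is at least $\log^4n$, \emph{low} if its degree is at most $T$, and \emph{middle} otherwise. We handle the three kinds one after another. The low nodes are settled in $O(T)$ rounds by Lemma~\ref{lem:cleanup}(a). The next two lemmas therefore complete the proof of Theorem~\ref{thm:main}.

\begin{lemma}
With high probability, all high nodes can be settled in $O(T)$ rounds.
\end{lemma}
\begin{proof}
Run a pass on the high nodes. Both bounds in~\eqref{eq:schedule} are at most $2^{-\log^3n}$, so with high probability all of them are scheduled.

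Consider a high node $v$, and let $h=\lceil\deg(v)/\log^3n\rceil\ge\log n$. By Lemma~\ref{lem:pass}, the probability that $h$ of its neighbors fail is at most
\[
\binom{\deg(v)}h\delta^h\le(e\delta\log^3n)^h=n^{-\omega(1)}.
\]
So we may assume that every high node $v$ has at most $\deg(v)/\log^3n$ failed neighbors.

The failed nodes now make one more attempt, all at once. Let $L'=\lceil\log^{3/2}n\rceil$. A failed node $v$ applies Lemma~\ref{lem:robust} with $Y=X_v$, $m=L'\deg(v)/\log^3n$, and $t=b$, and obtains $Y'$. We have $tm=O(\deg(v)/\sqrt{\log n})\le\eps\deg(v)$, so $v$ may retire if $\Free_v(Y')$ is empty. Otherwise it publishes $L'$ independent uniform samples from $\Free_v(Y')$.

Let $Z$ be the union of the lists published by the neighbors of $v$ in this attempt. Node $v$ takes a sample that lies in $\Free_v(Y\cup Z)$. The labeling stays valid, because $Y\cup Z$ contains every label that a neighbor holds or takes. The set $Z$ has size at most $m$ and is independent of the samples of $v$. Each sample is therefore acceptable with probability at least $1/2$, and $v$ finds none with probability at most $2^{-L'}=n^{-\omega(1)}$.
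\end{proof}

A middle node whose degree is close to $T$ is crowded with constant probability, so we cannot simply shatter the leftover nodes. We show instead that the crowded nodes of similar degree induce a graph of small degree.

\begin{lemma}
With high probability, all middle nodes can be settled in $O(T)+\poly(\lambda)$ rounds.
\end{lemma}
\begin{proof}
Run a pass on the set $U$ of middle nodes. For each power of two $A$ with $1\le A\le\lambda^2$, let
\[
U_A=\{v\in U:A<a_v\le2A\},\qquad F_A=\lceil32T/A\rceil.
\]
Call $v\in U_A$ \emph{jammed} if at least $F_A$ of its neighbors in $U_A$ are crowded.

\medskip
\emph{Jammed nodes are rare.} Fix $v\in U_A$, so that $\deg(v)\le2AT$. Let $j=\lceil T/A^2\rceil$, and note that $j\le\min\{T,2T/A^2\}$. If $v$ is jammed, then one of two events occurs:
\begin{enumerate}
\item[(i)] some $j$ neighbors of $v$ in $U_A$ are crowded and have pairwise distinct batches;
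\item[(ii)] some $j$ batches together contain at least $F_A$ neighbors of $v$.
\end{enumerate}
For (i), fix $j$ neighbors in $U_A$ and condition on their batches, which we may assume to be distinct. If such a neighbor $u$ is crowded, then $h_u=\lfloor8a_u\rfloor+1$ of its neighbors picked $\beta(u)$. Since the batches are distinct, these witness sets are disjoint from each other and from the $j$ fixed nodes. A union bound over the witness sets shows that all $j$ nodes are crowded with probability at most
\[
\prod_u\binom{\deg(u)}{h_u}T^{-h_u}\le2^{-8Aj}.
\]
Hence (i) has probability at most $(2eAT/j)^j\,2^{-8Aj}\le(2eA^32^{-8A})^j\le2^{-j}$.

By~\eqref{eq:tail}, event (ii) has probability at most
\[
\binom Tj\left(\frac{2eAj}{F_A}\right)^{F_A}
\le(eA^2)^{2T/A^2}\,(e/8)^{F_A}\le2^{8T/A-32T/A}.
\]
Since $A\le\lambda^2$ and $T\ge\lambda^{39}$, node $v$ is jammed with probability at most $2^{-\lambda^2}$.

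\medskip
\emph{Settling the rare nodes.} Call $v\in U$ \emph{unlucky} if it is swamped, or jammed, or crowded while belonging to no set $U_A$. In the last case $a_v>\lambda^2$. By~\eqref{eq:schedule} and the above, $v$ is unlucky with probability at most $3\cdot2^{-\lambda^2}$. This event depends only on the batches within distance $2$ of $v$ in $G[U]$.

Let $B$ consist of the unlucky nodes and the failed nodes. Let $S\subseteq U$ have pairwise distances at least $5$ in $G[U]$, so that its nodes are unlucky independently. Sum over the subset of $S$ that is unlucky, and apply Lemma~\ref{lem:pass} to the rest of $S$. This gives
\[
\Pr[S\subseteq B]\le(3\cdot2^{-\lambda^2}+\delta)^{|S|}\le(4\cdot2^{-\lambda^2})^{|S|}.
\]
So Lemma~\ref{lem:cleanup}(b) settles the open nodes of $B$ in $\poly(\lambda)$ rounds.

\medskip
\emph{Settling the rest.} Every middle node that is still open is crowded, belongs to some $U_A$, and is not jammed. The open nodes of $U_A$ thus induce a graph of maximum degree below $F_A$. Applying Lemma~\ref{lem:cleanup}(a) to one $U_A$ after another takes $\sum_AO(F_A+\log^*n)=O(T)$ rounds.
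\end{proof}

\section{Implications and Applications}
We first derive our result for MIS, then show that the bounds are optimal, and close with further consequences.

\subsection{Maximal Independent Set}
A graph whose vertices are partitioned into cliques gives a labeling instance. The nodes are the cliques, two nodes are adjacent if some edge joins them, the labels are the vertices, and the forbidden sets are the edges between cliques. One round on the nodes can be simulated in $O(1)$ rounds on the graph. An independent set that meets every clique is maximal, so Corollary~\ref{cor:slack} gives the following worst-case statement.

\begin{corollary}
Fix $\eps\in(0,1]$. Suppose that an $n$-vertex graph is given with a partition into cliques. Suppose also that no clique with $d$ adjacent cliques can be dominated by at most $(1+\eps)d$ vertices outside it. Then an MIS can be computed in $O(\log n/\log\log n)$ rounds, with high probability.
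\end{corollary}

A random blow-up with small cliques need not have slack. We create slack by processing a small part of the skeleton at a time.

\begin{proof}[Proof of Theorem~\ref{thm:mis}]
Let $H$ have maximum degree $\Delta\le C\log n$, where $C\ge1$ is a constant. Recall that a graph of maximum degree $\Delta'$ has an MIS algorithm that takes $O(\log\Delta')+\poly(\lambda)$ rounds with high probability~\cite{Gha16,RG20}. If $k\le2^{\sqrt{\log n}}$, we use it directly. So assume that $k$ is larger, and put
\[
g=\lceil\sqrt{\log n}\,\rceil,\qquad d=\lceil8C\sqrt{\log n}\,\rceil,\qquad r=\lceil3\log n\rceil.
\]
Here $\Free_v(Y)$ is the set of vertices of $C_v$ that have no neighbor in $Y$.

\medskip
\emph{Properties of the graph.} With probability $1-n^{-\omega(1)}$, the following hold.
\begin{enumerate}
\item[(P1)] Let $v$ be a node of $H$, let $Y$ consist of at most $\Delta+2d$ vertices from the cliques of its neighbors, and let $\mu=k2^{-|Y|}$. If $\mu\ge\log^3n$, then $0.9\mu\le|\Free_v(Y)|\le1.1\mu$. Otherwise $|\Free_v(Y)|\le2\log^3n$.
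\item[(P2)] No two cliques $C_u\neq C_v$ contain $r$ vertices each that are completely joined to one another.
\end{enumerate}
Indeed, $|\Free_v(Y)|$ is binomial with mean $\mu$. So (P1) follows from a Chernoff bound of $\exp(-\Omega(\log^3n))$ and a union bound over $n^{O(\log n)}$ pairs $(v,Y)$. Property (P2) fails with probability at most $n^{2r}2^{-r^2}$. Fix a graph with both properties.

\medskip
\emph{Finding the skeleton.} Let $K$ be any clique with at least $k$ vertices. It meets at most $\Delta+1$ of the sets $C_v$, and by (P2) it meets at most one of them in $r$ or more vertices. So $K$ has at least $k-\Delta r>0.55k$ vertices in a single $C_v$. By (P1) with $|Y|=1$, no vertex outside $C_v$ has that many neighbors in $C_v$. Hence $K=C_v$. Each vertex thus finds its set $C_v$ in $O(1)$ rounds, as the largest clique containing it. By (P1) again, every edge of $H$ is realized, so we can simulate algorithms on $H$.

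\medskip
\emph{Processing the groups.} Each node of $H$ picks one of $g$ groups uniformly at random. A node is \emph{exceptional} if more than $d$ of its neighbors picked its group. By~\eqref{eq:tail}, this has probability at most $2^{-d}\le2^{-\lambda^2}$.

We process the groups one after another. When its group's turn comes, a non-exceptional node $v$ is \emph{active} if $k2^{-|X_v|}\ge2^{2d}\log^3n$. For an active node and any $Z$ with $|Z|\le2d$, property (P1) gives
\[
|\Free_v(X_v\cup Z)|\ge\tfrac12\,2^{-2d}\,|\Free_v(X_v)|.
\]
Each active node forms a new palette from $k'=2^{2d}\lceil\log^3n\rceil$ independent uniform samples of $\Free_v(X_v)$. A fixed $Z$ dominates the whole new palette with probability at most $\exp(-\frac12\log^3n)$. There are at most $(n+1)^{2d}$ sets $Z$, so with high probability none of them does.

The active nodes of the group, with their new palettes, now form an instance of maximum degree at most $d$ and slack $1$. By Corollary~\ref{cor:slack}, all of them select a vertex within
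\[
O(\log k'/\log\log k')+\poly(\lambda)=O(\sqrt{\log n}/\log\log n)
\]
rounds. Over all $g$ groups, this takes $O(\log n/\log\log n)$ rounds.

\medskip
\emph{Finishing.} Whether a node is exceptional depends only on the choices within distance $1$. By Lemma~\ref{lem:cleanup}(b), the exceptional nodes can perform greedy steps in $\poly(\lambda)$ rounds. Their cliques are then completely dominated.

Any vertex that is still undominated lies in the clique of a non-exceptional node that was not active. By (P1), such a clique has only $2^{O(\sqrt{\log n})}$ undominated vertices. The undominated vertices therefore induce a graph of maximum degree $2^{O(\sqrt{\log n})}$. We add an MIS of this graph in $O(\sqrt{\log n})$ rounds.
\end{proof}

\subsection{Optimality}\label{sec:optimal}
The lower bound of Khoury and Schild is proved on random blow-ups covered by Theorem~\ref{thm:mis}, padded with isolated vertices. That theorem is therefore tight.

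For Corollary~\ref{cor:slack} we use their \emph{occupancy bound}~\cite[Theorem 1.2]{KS26}, which says the following. Let $D$ be sufficiently large, and let $D\le\ln\kappa\le D^2$. Give each node of the infinite $D$-regular tree $\kappa$ numbered labels, and give each edge an independent uniform $\kappa\times\kappa$ binary conflict matrix. Consider a rule, the same at all nodes and invariant under isomorphisms, that reads the matrices within distance $\rho\ge1$ and outputs one label or nothing. If adjacent outputs never conflict, then a given node outputs a label with probability at most $5000\rho\ln D/D$.

The reduction below is theirs. We repeat it to check that the instances have slack.

\begin{proposition}
Let $\log^{40}n\le k\le\poly(n)$. Every algorithm that completely labels all $n$-node instances of slack $1/4$ with probability at least $1/2$ needs $\Omega(\log k/\log\log k)$ rounds. This holds even if all forbidden sets are pairs.
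\end{proposition}
\begin{proof}
Let $D=\min\{\lfloor\ln k\rfloor-1,\lfloor\ln n\rfloor\}$ and $\kappa=2\lceil e^D/2\rceil\le k$. Suppose that the algorithm takes $R\le D/(20000\ln D)$ rounds. We may assume that $n$ is even. Since $D^{2R+8}\le n$, there is a $D$-regular graph on $n$ nodes with girth at least $2R+8$~\cite{ES63}. Put independent uniform conflict matrices on its edges.

A fixed set of at most $5D/4$ labels blocks all labels of a node with probability at most $\exp(-\kappa2^{-5D/4})\le\exp(-\log^3n)$. There are $\exp(O(\log^2n))$ such pairs of a node and a set. So the instance has slack $1/4$ with probability $1-o(1)$.

Each node reads its incident matrices with its own labels as rows, and takes the XOR of their upper right $\kappa/2\times\kappa/2$ blocks. It uses the first $\lceil3\log n\rceil$ bits as its identifier. The two ends of an edge use disjoint blocks, so the identifiers are independent and uniform. In particular, they are distinct with probability $1-o(1)$.

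Draw one random tape for each possible identifier. Consider the rule that simulates the algorithm with these identifiers and tapes, ordering ports by identifier. It outputs nothing if the simulation sees two equal identifiers, or if its result conflicts with a neighbor's result. For fixed tapes, this is a conflict-free rule of radius $R+3$, and its view in our graph is a tree. Averaged over the tapes, a given node outputs a label with probability at least $1/2-o(1)$. So for some choice of tapes $5000(R+3)\ln D/D\ge1/3$, which contradicts the bound on $R$.
\end{proof}

In particular, labeling with polynomially many labels and slack $1/4$ has randomized complexity $\Theta(\log n/\log\log n)$.

\subsection{Other Implications and Remaining Questions}
\paragraph{Larger radius} Constraints among nodes at any constant distance can be handled by applying Theorem~\ref{thm:main} to a power of $G$, with slack measured by the degrees in that power.

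\paragraph{Algebraic constraints} Suppose that each node must choose a nonzero $x_v\in\mathbb F_2^m$, where $m=O(\log n)$, subject to $x_u^{\mathsf T}M_{uv}x_v=0$ for an arbitrary matrix $M_{uv}$ on each edge. Fewer than $m$ opposing vectors impose fewer than $m$ homogeneous linear equations, so there is slack $\eps$ whenever $m>(1+\eps)\Delta$. Corollary~\ref{cor:slack} solves this problem in $O(m/\log m)+\poly(\log\log n)$ rounds, although a random vector may be acceptable with probability only $2^{-\Delta}$.

\paragraph{General graphs} Our pass needs some label to survive all undecided lists. In a general MIS instance, two candidates that conflict with each other may together dominate a whole clique, even though they can never both be selected. An $o(\log n)$-round algorithm for all graphs would have to handle this situation. Conversely, Theorem~\ref{thm:main} shows that an $\Omega(\log n)$ lower bound cannot come from labeling instances with constant slack.

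\end{document}
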